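# Proportional Fairness for Mixed Populations of Centroid and Non-Centroid Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

In semi-centroid clustering, an agent's loss depends on two distances: to the center of her cluster and to its farthest member. Cookson, Shah, and Yu (2026) proved that a constant approximation to the core exists when all agents add these distances with the same weights. They also showed that, in some instances, no clustering is approximately fair for both extreme weightings.

We show that the agents need not agree. In every metric space, a clustering in the $79$-core exists even if each agent has her own weights. In particular, centroid agents and non-centroid agents can be served fairly together. The proof rounds a fractional stable clustering without adding clusters, by letting clusters exchange the fractional weight that pays for them. We then determine exactly which continuous, monotone, scale-invariant ways of combining the two distances admit a constant approximation. Every norm does, and the geometric mean does not. When the two distances come from different metrics and all agents share one loss function, we obtain a classification with one unresolved class.

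## 1 Introduction

Proportional fairness asks that, when $n$ agents are divided into $k$ clusters, no group of $n/k$ agents could do much better in a cluster of its own. What "better" means depends on the agents. In *centroid* clustering (Chen et al., 2019), an agent wants to be near her cluster's center. In *non-centroid* clustering (Caragiannis et al., 2024), she wants to be near its other members. Cookson, Shah, and Yu (2026) joined these models in *semi-centroid* clustering, where the loss is a weighted sum of the two distances, and proved that the $3$-core is never empty.

Their theorem unifies the two loss functions, but it assumes that everyone makes the same trade-off between them. In the applications that motivate the model, people do not. One resident wants the new facility next door and is indifferent to who else uses it. Another will travel in order to share it with her neighbors.

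There is reason to expect trouble when such agents are mixed. The standard ways to satisfy them conflict: centroid algorithms let a cluster absorb distant agents freely, while non-centroid algorithms must prevent this. Cookson, Shah, and Yu show that the conflict is real. In some instances, no clustering has a finite guarantee both for an all-centroid population and for an all-non-centroid population. That result does not decide the case of one population containing agents of both kinds.

This leads to two questions. *Does a constant approximation to the core survive when every agent has her own loss function? And which loss functions can be allowed?* The second question includes the non-additive losses that Cookson, Shah, and Yu leave to future work.

### 1.1 Our Results

| Metrics | Losses | Core approximation | Reference |
|---|---|---|---|
| One | Personal weights $\lambda_i\in[0,1]$ | $79$, and $44$ if $\mathcal N\subseteq\mathcal M$ | Theorem 2 |
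| One | Personal combiners with $\kappa(f_i)\le\kappa$ | $74\kappa$ | Theorem 3 |
| One | Common combiner with $\kappa(f)=\infty$ | Unbounded | Theorem 4 |
| Two | Common norm | $3$ | Theorem 1 |
| Two | Common maximum, $\mathcal N\subseteq\mathcal M$ | $2$, which is optimal | Theorem 1 |
| Two | Common combiner not comparable to $a+b$, $a$, $b$, or $\min\{a,b\}$ | Unbounded | Theorem 5 |

*Table 1: A combiner $f(a,b)$ turns the two distances into a loss. The parameter $\kappa(f)$ is defined in Section 2.2 and is at most $2$ for every norm.*

Our main result, Theorem 2, answers the first question for a single metric. The approximation factor does not depend on $n$, on $k$, or on how far apart the agents' weights are, and the coalition size $n/k$ is not relaxed.

Theorems 3 and 4 answer the second question for a single metric. A finite family of combiners admits a constant approximation for every population drawn from it if and only if each member $f$ has $\kappa(f)<\infty$.

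Whenever every agent is a feasible center, the clusterings in Theorems 1 and 2 can be chosen so that each cluster contains its own center. Cookson, Shah, and Yu also ask for this property.

Our positive results prove existence and do not give polynomial-time algorithms. We have no lower bound close to $79$, and we do not settle personal losses under two unrelated metrics.

### 1.2 Related Work

Chen et al. (2019) proved that the $(1+\sqrt2)$-core is nonempty in centroid clustering, and Micha and Shah (2020) improved this for special metrics. Cookson, Deltl, and Oh (2026a) raised the general lower bound from $2$ to $2.1508$. For non-centroid clustering with the maximum distance, Caragiannis et al. (2024) gave an upper bound of $2$, and Bredereck et al. (2025) a lower bound of $2^{1/5}$. In all of this work, the agents share one loss function.

The closest work in technique is that of Cookson, Deltl, and Oh (2026b). They obtain the optimal factor $2$ for centroid clustering when every agent is a feasible center. Their proof finds a fractional core solution by the theorem of Scarf (1967), and rounds it by selecting agents with disjoint neighborhoods, a method that goes back to Plesník (1987). We borrow this two-step plan, and Theorem 1 is a direct adaptation of it. That rounding handles one requirement per agent. Our main technical contribution, Lemma 2, handles two.

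We use Scarf's result in the hypergraph form of Aharoni and Fleiner (2003). Our impossibility instance adapts the six-agent example of Cookson, Shah, and Yu (2026).

## 2 Preliminaries

### 2.1 Clustering Model

An instance has a set $\mathcal N$ of $n$ agents, a finite set $\mathcal M$ of feasible centers, an integer $k\ge1$, and a loss function $\ell_i$ for each agent. A *clustering* $\mathcal X$ partitions $\mathcal N$ into at most $k$ clusters and gives each cluster a center from $\mathcal M$. If agent $i$ is in cluster $C$ with center $x$, then $\ell_i(\mathcal X)=\ell_i(C,x)$. We write $\mathcal N\subseteq\mathcal M$ when every agent's location is a feasible center.

### 2.2 Loss Functions

Let $d^m$ be a pseudometric on $\mathcal N$, and let $d^c$ be a pseudometric on $\mathcal N\cup\mathcal M$. The *peer distance* of $i\in C$ is $m_i(C)=\max_{j\in C}d^m(i,j)$.

A *combiner* is a continuous function $f:\mathbb R_{\ge0}^2\to\mathbb R_{\ge0}$ that is nondecreasing in each argument, satisfies $f(sa,sb)=sf(a,b)$ for all $s\ge0$, and has $f(1,1)>0$. Each agent has a combiner $f_i$, and
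$$\ell_i(C,x)=f_i\big(m_i(C),\,d^c(i,x)\big).$$

In the *dual metric* model, $d^m$ and $d^c$ are unrelated. In the *single metric* model, both are given by one pseudometric $d$.

**Personal weighted loss.** This is the single metric model with
$$\ell_i(C,x)=\lambda_i\, m_i(C)+(1-\lambda_i)\,d(i,x),\qquad \lambda_i\in[0,1].$$
Centroid agents have $\lambda_i=0$, and non-centroid agents have $\lambda_i=1$. The weighted single metric loss of Cookson, Shah, and Yu is the case in which all $\lambda_i$ are equal.

**General combiners.** Define
$$\kappa(f)=\sup_{0<z\le1}\ \frac{f(1,z)}{\max\{f(1,0),\,f(z,z)\}}\ \in[1,\infty].$$
This measures how much worse it can be to have both a wide cluster and a distant center than to have a wide cluster centered at oneself, or a narrow cluster with a distant center.

If $f$ is subadditive, for example a monotone norm, then $f(1,z)\le f(1,0)+f(0,z)$, so $\kappa(f)\le2$. For the geometric mean $f(a,b)=\sqrt{ab}$, we have $\kappa(f)=\infty$.

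### 2.3 Proportional Fairness Guarantee

**Definition 1 (The Core).** Let $\alpha\ge1$. A group $S$ with $|S|\ge n/k$ *deviates* from $\mathcal X$ with center $y\in\mathcal M$ if $\alpha\cdot\ell_i(S,y)<\ell_i(\mathcal X)$ for every $i\in S$. A clustering from which no group deviates is in the *$\alpha$-core*.

Put $q=\lceil n/k\rceil$. Removing members from a group never raises the losses of those who remain, so it suffices to rule out deviating groups of size exactly $q$.

## 3 Fractional Clusterings

An *option* is a pair $e=(S,y)$ with $|S|=q$ and $y\in\mathcal M$. A *fractional clustering* assigns weights $w(e)\ge0$ to the options so that, for each agent, the options containing her have total weight at most $1$. We write $|w|=\sum_e w(e)$.

Let $E_j$ be the set of options of positive weight that contain agent $j$. She is *saturated* if $w(E_j)=1$. In that case her *threshold* is
$$T_j=\max_{(S,y)\in E_j}\ell_j(S,y).$$
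We call $w$ *stable* if every option $(S,y)$ has a saturated member $j$ with $T_j\le\ell_j(S,y)$.

**Proposition 1.** *Every instance has a stable fractional clustering.*

*Proof.* Aharoni and Fleiner (2003) prove the following. Suppose each vertex of a finite hypergraph linearly orders the edges that contain it. Then there are nonnegative edge weights, summing to at most $1$ at each vertex, such that every edge $e$ contains a vertex at which the edges ranked at least as high as $e$ have total weight exactly $1$.

Parallel edges may be allowed. To see this, give each edge a private extra vertex. If the condition for $e$ holds at that vertex, then $w(e)=1$, so it also holds at every original vertex of $e$.

Apply this result with the options as edges, each agent ranking them by her loss and breaking ties arbitrarily. ∎

The next lemma reduces the core to a rounding problem.

**Lemma 1.** *Let $w$ be stable. Suppose the saturated agents can be partitioned into at most $|w|$ clusters, with centers, so that each saturated agent $j$ has loss at most $\alpha T_j$. Then the $\alpha$-core is nonempty.*

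*Proof.* Summing over agents gives $q|w|\le n\le qk$, and the first inequality is strict if some agent is unsaturated. If all agents are saturated, we already have a clustering. Otherwise, at most $k-1$ clusters have been used. Put all unsaturated agents in one more cluster with any center, choosing one of its members when $\mathcal N\subseteq\mathcal M$.

In the resulting clustering $\mathcal X$, every option $(S,y)$ has a saturated member $j$ with $\ell_j(\mathcal X)\le\alpha T_j\le\alpha\,\ell_j(S,y)$. Hence no group deviates. ∎

When the agents share a norm, the rounding of Cookson, Deltl, and Oh (2026b) carries over.

**Theorem 1.** *In the dual metric model, suppose all agents use the same subadditive combiner $f$. Then the $3$-core is nonempty. If $\mathcal N\subseteq\mathcal M$, the clustering can be chosen so that each cluster contains its center. If in addition $f=\max$, the factor improves to $2$, which is optimal.*

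*Proof.* Take a stable $w$ and scan the saturated agents in nondecreasing order of threshold. If $E_j$ meets $E_p$ for some earlier representative $p$, put $j$ in the cluster of $p$. Otherwise, make $j$ the representative of a new cluster. The sets $E_p$ of the representatives are disjoint and each has weight $1$, so there are at most $|w|$ clusters.

For a representative $p$, choose $(S^*,y^*)\in E_p$ maximizing $R=m_p(S^*)$, and give her cluster the center $y^*$. Every member is within $d^m$-distance $R$ of $p$. Let $j$ be a member, and let $(S,y)\in E_j\cap E_p$. By the triangle inequality, her pair of distances is coordinatewise at most
$$\big(m_j(S),\,d^c(j,y)\big)+\big(0,\,d^c(p,y)\big)+\big(R,\,d^c(p,y^*)\big).$$
Her loss is therefore at most $T_j+2T_p\le3T_j$, and Lemma 1 applies.

If $\mathcal N\subseteq\mathcal M$, use $p$ as the center, which removes the term $d^c(p,y^*)$. For $f=\max$, both coordinates are then at most $T_j+T_p\le2T_j$.

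For optimality, take $d^m\equiv0$. This gives centroid clustering, where no factor below $2$ is possible even when $\mathcal N=\mathcal M$ (Cookson, Deltl, and Oh, 2026a). ∎

This argument breaks when agents disagree. A centroid agent with a tiny threshold may have half of her weight on a narrow option and half on a very wide one, both centered near her. Making her a representative merges the two options, and this can ruin the non-centroid agents in the narrow one. In general, the agent who should determine a cluster's center is not the agent who should determine its width.

## 4 The Core

### 4.1 Personal Weighted Loss

Our main result is the following.

**Theorem 2.** *For the personal weighted loss, a clustering in the $79$-core always exists. If $\mathcal N\subseteq\mathcal M$, there is a clustering in the $44$-core in which each cluster contains its center.*

Fix a single metric $d$ and a fractional clustering $w$. For an option $e=(S,y)$, let its *anchor* $z_e$ be a member of $S$ closest to $y$, and let its *radius* be $\rho_e=\max_{i\in S}d(i,z_e)$. For a saturated agent $j$, define
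$$r_j=\max_{e\in E_j}d(j,z_e),\qquad u_j=\max_{e\in E_j}\rho_e .$$
Note that $r_j\le u_j$. Roughly, $r_j$ is the distance to a center that $j$ tolerates, and $u_j$ is the width that she tolerates.

Her *scale* $s_j$ is the least integer power of $4$ that is at least $r_j$, with $s_j=0$ if $r_j=0$. Her *cap* is $U_j=\max\{s_j,u_j\}$. Thus $r_j\le s_j\le4r_j$.

We show that both requirements can be met together, up to constant factors, without exceeding $|w|$ clusters. The statement does not involve the loss functions.

**Lemma 2.** *The saturated agents can be partitioned into at most $|w|$ clusters, each with a founder $a_C\in C$, so that every $j\in C$ satisfies*
$$d(j,a_C)\le17r_j\qquad\text{and}\qquad\max_{i\in C}d(i,a_C)\le5U_j .$$

**Algorithm description.** Algorithm 1 processes agents by increasing scale, so the agents who most need a nearby center come first and become founders. Each cluster $C$ carries four further pieces of data:

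- a *cap* $U_C$, which limits how wide it may become;
- a *payment* $p_C$, which assigns to the options nonnegative weights of total $1$, drawn from $w$;
- a *hub* $h_C$ and a *stamp* $\tau_C$, which record a ball containing its founder and the anchors of the options that pay for it.

An agent whose options pay for no cluster can afford to open one. Any other agent must join an existing cluster, and she may have to lower its cap. The wide options paying for that cluster then no longer fit, so the algorithm exchanges them for her own options. They can be handed to the other clusters that she funded, because she lowers the smallest of these clusters' caps.

> **Algorithm 1: Rounding by Exchange of Payments**
>
> Process the saturated agents in nondecreasing order of $s_j$, and within one scale in nondecreasing order of $U_j$. For the current agent $j$, let $s=s_j$. Let $\mathcal F$ be the set of clusters $C$ with $p_C(e)>0$ for some $e\in E_j$. Apply the first rule whose condition holds.
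>
> **Rule 1 (open).** If $\mathcal F=\emptyset$, open $C=\{j\}$ with $a_C=h_C=j$, $\tau_C=s$, and $U_C=U_j$. Let $p_C$ be the restriction of $w$ to $E_j$.
>
> **Rule 2 (join).** If some $C\in\mathcal F$ has $U_C\le U_j$, add $j$ to $C$.
>
> **Rule 3 (follow the hub).** If some $C\in\mathcal F$ has $\tau_C=s$, add $j$ to the cluster containing the agent $h_C$.
>
> **Rule 4 (exchange).** Otherwise, let $C^*\in\mathcal F$ have the smallest cap.
>
> 1. Add $j$ to $C^*$ and set $U_{C^*}=U_j$.
> 2. Remove from every cluster its payment on the options in $E_j$.
> 3. Restore the payment of each cluster in $\mathcal F\setminus\{C^*\}$ to total $1$, using disjoint portions of what remains of $p_{C^*}$.
> 4. Replace $p_{C^*}$ by the restriction of $w$ to $E_j$.
> 5. Set $h_C=j$ and $\tau_C=s$ for every $C\in\mathcal F$.

We first verify the accounting.

**Lemma 3.** *Rule 4 can always be carried out. After every step:*

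1. *each $p_C$ has total weight $1$, and $\sum_C p_C(e)\le w(e)$ for every option $e$;*
2. *if $p_C(e)>0$, then $\rho_e\le U_C$.*

*Proof.* We use induction. In Rule 1, the options in $E_j$ are unused, have total weight $1$, and have radius at most $u_j\le U_j$. Rules 2 and 3 change neither payments nor caps.

In Rule 4, the total payment removed is at most $w(E_j)=1$. If $C^*$ loses the amount $\mu$, the other clusters together lose at most $1-\mu$. This is exactly what remains of $p_{C^*}$, so they can all be restored. Afterwards, only $C^*$ uses the options in $E_j$, and no other option is used more than before. This proves part 1.

Every transferred option has radius at most the old cap of $C^*$. By the choice of $C^*$, this is at most the cap of the cluster that receives it. The options now paying for $C^*$ have radius at most $u_j\le U_j$. This proves part 2. ∎

Repeated exchanges could carry a payment arbitrarily far from the cluster that it pays for. Rule 3 prevents this, by ensuring that a cluster takes part in at most one exchange per scale.

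**Lemma 4.** *After every step, each cluster $C$ has $\tau_C\le U_C$. Moreover, its founder $a_C$ and every anchor $z_e$ with $p_C(e)>0$ lie within distance $2\tau_C$ of $h_C$.*

*Proof.* In Rule 1, the founder is the hub, the anchors are within $r_j\le s$ of it, and $s\le U_j$. Rules 2 and 3 change none of these data.

Suppose Rule 4 is applied. Stamps are scales of agents processed earlier, and Rule 3 did not apply. Hence every $C\in\mathcal F$ has $\tau_C\le s/4$. Each such $C$ is paid by some $e\in E_j$, so
$$d(j,h_C)\le d(j,z_e)+2\tau_C\le\tfrac32 s.$$
The founder of $C$, and the anchors of all options paying for it, are therefore within $\tfrac32s+2\tau_C\le2s$ of $j$.

After the exchange, an option paying for a cluster in $\mathcal F$ either paid for a cluster in $\mathcal F$ before or belongs to $E_j$. In both cases its anchor is within $2s$ of the new hub $j$.

Finally, $C^*$ now has cap $U_j\ge s$. The other clusters in $\mathcal F$ have caps larger than $U_j$, because Rule 2 did not apply. ∎

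We can now bound the distances of the members.

**Lemma 5.** *After every step, each member $i$ of a cluster $C$ satisfies*
$$U_C\le U_i,\qquad d(i,a_C)\le r_i+4s_i,\qquad d(i,a_C)\le5U_C .$$

*Proof.* We check the step that processes agent $j$, of scale $s$. Founders never change, and all stamps are at most $s$.

*Rule 1.* The only member is the founder, and $U_C=U_j$.

*Rule 2.* Choose $e\in E_j$ with $p_C(e)>0$. Since $j$ belongs to $e$, Lemma 3 gives $d(j,z_e)\le\min\{r_j,\rho_e\}\le\min\{r_j,U_C\}$. Lemma 4 gives $d(z_e,a_C)\le4\tau_C\le4\min\{s,U_C\}$. Adding these proves both distance bounds, and $U_C\le U_j$ is the condition of the rule.

*Rule 3.* Let $h=h_C$, and let $C'$ be the cluster containing $h$. Since $\tau_C=s$, the agent $h$ has scale $s$ and was processed earlier by Rule 1 or Rule 4. That step gave $C'$ the hub $h$, the stamp $s$, and the cap $U_h$. These values have not changed since, because during scale $s$ Rule 4 modifies only clusters with smaller stamps.

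By the processing order, $s\le U_{C'}=U_h\le U_j$. For $e\in E_j$ with $p_C(e)>0$, Lemma 4 applied to $C$ and to $C'$ gives
$$d(j,a_{C'})\le d(j,z_e)+d(z_e,h)+d(h,a_{C'})\le r_j+4s\le5U_{C'}.$$

*Rule 4.* Only $C^*$ changes its members or its cap, and its cap decreases to $U_j$. The proof of Lemma 4 shows that $d(j,a_{C^*})\le2s$, which gives both distance bounds for $j$. For an earlier member $i$, the first two inequalities persist. The third holds with the new cap because
$$d(i,a_{C^*})\le r_i+4s_i\le5s_i\le5s\le5U_j .$$
∎

*Proof of Lemma 2.* Run Algorithm 1. By part 1 of Lemma 3, it opens at most $|w|$ clusters. Lemma 5 gives $d(j,a_C)\le r_j+4s_j\le17r_j$. It also gives $d(i,a_C)\le5U_C\le5U_j$ for all $i,j\in C$. ∎

It remains to turn these distance bounds into loss bounds. Let $b_j=\min_{x\in\mathcal M}d(j,x)$, and give each cluster a feasible center $x_C$ closest to its founder. Then $d(a_C,x_C)\le d(a_C,j)+b_j$, so every $j\in C$ satisfies
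$$m_j(C)\le17r_j+5U_j,\qquad d(j,x_C)\le34r_j+b_j. \tag{1}$$

In the other direction, every $e=(S,y)\in E_j$ satisfies
$$m_j(S)\ge\max\Big\{d(j,z_e),\,\frac{\rho_e}{2}\Big\},\qquad d(j,y)\ge\max\Big\{\frac{d(j,z_e)}{2},\,b_j\Big\}. \tag{2}$$
Indeed, $z_e\in S$ gives $d(j,z_e)\le m_j(S)$, and hence $\rho_e\le d(z_e,j)+m_j(S)\le2m_j(S)$. The choice of the anchor gives $d(j,z_e)\le d(j,y)+d(y,z_e)\le2d(j,y)$.

*Proof of Theorem 2.* Take a stable $w$ and round it as above. Fix a saturated agent and drop her subscript. Applying (2) to the options that attain $r$ and $u$ gives
$$(1+\lambda)r\le2T,\qquad\lambda u\le2T,\qquad(1-\lambda)b\le T .$$
By (1), her loss is at most $(34-17\lambda)r+5\lambda U+T$.

Either $U\le4r$ or $U=u$. In the first case, her loss is at most $(34+3\lambda)r+T\le69T$. In the second, it is at most $34r+10T+T\le79T$.

If $\mathcal N\subseteq\mathcal M$, take $x_C=a_C$. Her loss is then at most $17r+5\lambda U$, which is at most $40T$ in the first case and $44T$ in the second. Lemma 1 completes the proof. ∎

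### 4.2 General Combiners

The same rounding applies well beyond weighted sums.

**Theorem 3.** *In the single metric model, if $\kappa(f_i)\le\kappa$ for every agent $i$, then the $74\kappa$-core is nonempty. In particular, the $148$-core is nonempty when each agent uses a monotone norm of her own.*

*Proof.* Round a stable $w$ as before, fix a saturated agent, and put $v=\max\{r,b\}$. Since $r\le u$ and $U\le4u$, the bounds (1) show that her loss is at most $f(37u,35v)\le37f(u,v)$.

Applying (2) to the options that attain $u$ and $r$ gives $f(u,b)\le2T$ and $f(r,r)\le2T$. If $v=b$, then $f(u,v)\le2T$. Otherwise $v=r>0$, and the definition of $\kappa(f)$ with $z=r/u$ gives
$$f(u,r)\le\kappa\max\{f(u,0),f(r,r)\}\le2\kappa T.$$
In both cases her loss is at most $74\kappa T$, and Lemma 1 applies. ∎

**Lower bounds.** The hypothesis of Theorem 3 is necessary, even when all agents agree. The obstruction is a chain of four outcomes, each much worse than the one before.

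**Lemma 6.** *Let $f$ be a combiner and let $\alpha\ge1$. Suppose that $R\ge1$ and $0<\eta<\gamma$ satisfy*
$$\alpha f(1,\eta)<f(R,\eta),\qquad\alpha f(R,\eta)<f(1,\gamma),\qquad\alpha f(1,\gamma)<f(R,\gamma). \tag{3}$$
*Then there is a dual metric instance, with all agents using $f$, whose $\alpha$-core is empty. If $\gamma=1+\eta$, it is a single metric instance.*

*Proof.* A *block* consists of agents $i,i',j$ and centers $x,x'$. Let $d^m(i,i')=1$ and $d^m(i,j)=d^m(i',j)=R$. Let $d^c$ be the shortest-path metric of the graph with these edges:

- $xi$ and $x'i'$, of length $\eta$;
- $ii'$, of length $\gamma-\eta$;
- $ij$ and $i'j$, of length $R(\gamma-\eta)$.

Thus $d^c(i,x')=d^c(i',x)=\gamma$. When $\gamma=1+\eta$, the two metrics agree on the agents.

Take two blocks and $k=3$, so that any two agents may deviate. Set all distances between the blocks to $D$ in both metrics. Choose $D$ larger than every distance within a block, and so large that $f(D,D)$ exceeds $\alpha$ times every loss in a cluster whose members and center lie in one block. Call an agent *stranded* if her loss is at least $f(D,D)$.

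Fix any clustering. Assign each cluster to a block: to the block of its members if they all lie in one block, and otherwise to the block of its center. Some block is assigned at most one cluster. Let $A$ be the set of that block's agents in this cluster, with $A=\emptyset$ if there is no such cluster.

Every other agent of the block is in a cluster that has both a member and its center in the other block, so she is stranded. By symmetry, assume that the center serving $A$ is not $x'$. It is then at distance at least $\eta$ from $i$ and at least $\gamma$ from $i'$. There are four cases.

*Case 1: $|A|\le1$.* Two stranded agents of the block deviate with center $x$.

*Case 2: $A=\{i,i'\}$.* Agent $i'$ has loss at least $f(1,\gamma)$, and $j$ is stranded. They deviate with center $x'$, where $i'$ has loss $f(R,\eta)$.

*Case 3: $A=\{i,j\}$ or $A=\{i',j\}$.* The one of $i,i'$ who lies in $A$ has loss at least $f(R,\eta)$, and the other is stranded. The pair $\{i,i'\}$ deviates with the center adjacent to the former, whose loss becomes $f(1,\eta)$.

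*Case 4: $A=\{i,i',j\}$.* Agents $i$ and $i'$ have losses at least $f(R,\eta)$ and $f(R,\gamma)$. They deviate with center $x$, obtaining $f(1,\eta)$ and $f(1,\gamma)$.

By (3) and the choice of $D$, every deviating agent improves by a factor greater than $\alpha$. ∎

**Theorem 4.** *If $\kappa(f)=\infty$, then for every $\alpha\ge1$ there is a single metric instance, with six agents who all use $f$, whose $\alpha$-core is empty.*

*Proof.* Normalize $f(1,1)=1$. If $f(1,0)>0$, then $\kappa(f)\le1/f(1,0)$ is finite. Hence $f(1,0)=0$, and $\kappa(f)=\sup_{0<z\le1}f(1/z,1)$. So $f(R,1)\to\infty$ as $R\to\infty$.

Choose $K\ge2\alpha$ with $f(K,1)>2\alpha$. By continuity, choose $\eta\in(0,1]$ with $Kf(1,\eta)<1/\alpha$, and put $\gamma=1+\eta$. Then $f(1,\eta)\ge\eta>0$ and $1\le f(1,\gamma)\le2$.

The function $R\mapsto f(R,\eta)$ is continuous and unbounded, and $f(K,\eta)\le Kf(1,\eta)$. Hence some $R\ge K$ has $f(R,\eta)=Kf(1,\eta)$. This gives the first two inequalities in (3). The third follows from
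$$f(R,\gamma)\ge f(K,1)>2\alpha\ge\alpha f(1,\gamma).$$
Lemma 6 now applies. ∎

For example, consider the power means $\big((a^p+b^p)/2\big)^{1/p}$. For $p\ne0$, we have $\kappa\le2^{1/|p|}$. So among the power means, a single metric admits a constant approximation for every exponent except $p=0$, the geometric mean.

Finally, we return to two metrics. Call combiners $f$ and $g$ *comparable* if each is at most a constant multiple of the other.

**Theorem 5.** *In the dual metric model, suppose all agents use $f$.*

1. *If $f$ is comparable to $a+b$, to $a$, or to $b$, then the $\alpha$-core is always nonempty for a constant $\alpha$ depending only on $f$.*
2. *If $f$ is comparable to none of $a+b$, $a$, $b$, and $\min\{a,b\}$, then no such constant exists.*

*Proof.* For part 1, suppose after rescaling that $g\le f\le cg$, where $g$ is one of the three listed subadditive combiners. A clustering in the $3$-core for $g$, which exists by Theorem 1, is in the $3c$-core for $f$.

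For part 2, normalize $f(1,1)=1$. By Theorem 4, we may assume that $\kappa(f)<\infty$. Then either $f(1,0)>0$ or $f(R,1)$ is bounded in $R$. Accordingly, on the region $b\le a$, the combiner is comparable to $a$ or to $b$.

Similarly, if $f(0,1)>0$ or $f(1,\gamma)$ is bounded in $\gamma$, then on the region $a\le b$ it is comparable to $b$ or to $a$. The four resulting combinations are exactly the four excluded classes. Therefore $f(0,1)=0$, and $f(1,\gamma)$ is unbounded in $\gamma$.

Fix $\alpha\ge1$, and choose $K\ge2\alpha$ with $f(1/K,1)<1/\alpha$. Since $f(z,1)/z=f(1,1/z)$ is unbounded, some $z\in(0,1)$ has $f(z,1)>\alpha Kz$. By continuity and $f(0,1)=0$, some $R\ge1$ satisfies $f(z/R,1)=f(z,1)/K$. We have $R\ge K$, because
$$f(z,1)\le f(z,R)=R\,f(z/R,1).$$

Put $\eta=R$ and $\gamma=R/z>\eta$. Then $f(R,\eta)=R$, and
$$f(1,\eta)=R\,f(1/R,1)<\frac R\alpha,\qquad f(1,\gamma)=\frac{\gamma f(z,1)}{K}>\alpha R,\qquad f(R,\gamma)=Kf(1,\gamma).$$
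These imply (3), so Lemma 6 applies. ∎

## 5 Discussion

With a single metric, a constant approximation to the core does not require the agents to agree on how much centers and peers matter. It requires only that no agent's loss makes the two distances unboundedly complementary, as measured by $\kappa(f)$.

The most immediate open question is whether personal weights can be allowed with two unrelated metrics. Our proof uses the single metric in an essential way in Rule 4. There, the earlier members of a cluster are close to its founder, so its cap can safely be lowered. With two metrics, they may be close in $d^c$ and far apart in $d^m$. Theorem 5 also leaves open the combiners comparable to $\min\{a,b\}$.

Computation is another open question. Algorithm 1 runs in time polynomial in the input size and the size of $w$. However, finding stable fractional solutions in general hypergraphs is PPAD-complete (Kintali et al., 2013), and we do not know whether the metric structure helps.

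Finally, the best lower bound we know for the personal weighted loss is the factor $2.1508$ inherited from centroid clustering. We do not know whether mixed populations require a larger factor than uniform ones, and our results do not narrow the gap between $2.1508$ and $1+\sqrt2$ for centroid clustering itself.
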